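\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gd}{G_{\delta}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\eps}{\varepsilon}

\title{Inner regular ccc $\sigma$-ideals and Maharam submeasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\sigma$-ideal of Borel sets is inner regular if every Borel set outside the ideal has a compact subset outside the ideal. Solecki asked whether every inner regular ccc $\sigma$-ideal that is analytic on $\gd$ is the null ideal of a Maharam submeasure. We show that the answer is no. We construct such a $\sigma$-ideal on the Cantor space whose quotient algebra adds a Cohen real. Its compact members form a thin, calibrated $\gd$ $\sigma$-ideal of compact sets that is not strongly calibrated and does not come from any Maharam submeasure.
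\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $E$ be a compact Polish space and let $J$ be a $\sigma$-ideal of Borel subsets of $E$, with $E\notin J$. A Borel set outside $J$ is called \emph{positive}. We say that $J$ is \emph{ccc} if every family of positive sets with pairwise intersections in $J$ is countable, and that $J$ is \emph{inner regular} if every positive set has a compact positive subset. We say that $J$ is \emph{analytic on $\gd$} if, for every $\gd$ set $G\subseteq 2^{\bbn}\times E$, the set of those $y$ whose section $G_y$ lies in $J$ is analytic. The null ideal of a Borel probability measure has all three properties. A \emph{Maharam submeasure} on $E$ is a monotone, subadditive function $\nu$ from the Borel sets to $[0,\infty)$ such that $\nu(\emptyset)=0$ and $\nu(\bigcap_n B_n)=\lim_n\nu(B_n)$ for every decreasing sequence $(B_n)$. The null ideal of a nonzero Maharam submeasure is again ccc and inner regular, and by a theorem of Talagrand \cite{T} it need not be the null ideal of a measure.

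The definable ccc ideals that arise from Maharam submeasures were characterized by Farah and Zapletal \cite{FZ}. They proved that a ccc $\sigma$-ideal on the Cantor space that is analytic on $\gd$ is the null ideal of a Maharam submeasure if and only if its quotient algebra is weakly distributive. (For abstract Boolean algebras see \cite{BJP} and \cite{V}.) For a ccc ideal, weak distributivity is in turn equivalent to the conjunction of two conditions \cite[section 1]{FZ}. One is inner regularity. The other is the \emph{continuous reading of names}: every Borel function from a positive set to $\bbn^{\bbn}$ is continuous on some positive subset. In general the first condition does not imply the second, as the Stepr\=ans forcing in its presentation on $(\omega+1)^{\omega}$ shows (see \cite{Z} and \cite[Example 2.6]{HZ}). That example, however, is not ccc.

The paper \cite{FZ} ends with a question of Solecki: if a ccc $\sigma$-ideal on the Cantor space is analytic on $\gd$ and inner regular, must it be the null ideal of a Maharam submeasure? A positive answer would have removed the continuous reading of names from the characterization above. It would also have given a counterpart, on the side of measure, to the Kechris--Solecki description of the ccc $\sigma$-ideals generated by closed sets \cite{KS}. We show that the answer is negative.

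\begin{thm}\label{main}
On the Cantor space $E$ there exist a $\sigma$-ideal $J$ of Borel sets, with $E\notin J$, and a Borel function $f\colon E\to 2^{\bbn}$ such that the following hold.
\begin{enumerate}[\upshape(i)]
\item $J$ is ccc. In fact, for each $n\geq 1$ the positive sets can be covered by countably many classes, in each of which any $n$ sets have positive intersection.
\item $J$ is inner regular.
\item For every Polish space $Y$ and every $\gd$ set $G\subseteq Y\times E$, the set $\{y\in Y: G_y\in J\}$ is $F_{\sigma\delta}$.
\item $f^{-1}(M)\in J$ for every meager Borel set $M\subseteq 2^{\bbn}$.
\end{enumerate}
The ideal $J$ contains all singletons, and it is not the null ideal of a Maharam submeasure. Indeed, every Maharam submeasure on $E$ vanishes on the complement of some member of $J$.
\end{thm}

In the language of forcing, (iv) says that $f$ is a name for a Cohen real. The theorem also has a consequence for the hyperspace $\K(E)$ of compact subsets of $E$, with the Vietoris topology. We recall three notions for a $\sigma$-ideal of compact sets $I\subseteq\K(E)$; see \cite{KLW}. The ideal $I$ is \emph{thin} if every disjoint family of compact sets outside $I$ is countable. It is \emph{calibrated} if, whenever $K\notin I$ is compact and $K_n\in I$ for $n\in\bbn$, the set $K\setminus\bigcup_n K_n$ has a compact subset outside $I$. It is \emph{strongly calibrated} if every $\gd$ subset of $E\times 2^{\bbn}$ that projects onto a compact set outside $I$ has a compact subset whose projection is outside $I$.

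\begin{cor}\label{cor}
On the Cantor space there is a thin, calibrated $\gd$ $\sigma$-ideal of compact sets $I$, containing all singletons, that is not strongly calibrated and such that every Maharam submeasure vanishes on some compact set outside $I$.
\end{cor}

The ideal $J$ will be the null ideal of an outer measure, and the method goes back to the work on Maharam's problem. Roberts \cite{R} declared a set to be small if it has holes at many successive scales. Farah \cite{F} required the holes to be large with respect to another submeasure. Talagrand \cite{T} arranged such sets in an infinite hierarchy, in which the holes at one level are large with respect to the higher levels. (See \cite{PV} for a transfinite version.) We use all three ideas. In particular, Lemma \ref{limit} and the first half of the proof of Proposition \ref{approx} adapt the exhaustivity argument of \cite[section 3]{T}, which is credited there to Farah.

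Those constructions produce exhaustive submeasures, and ours must not. The main new ingredient is a finitely branching tree carrying a second, infinitely branching, order. Holes are placed according to the second order, which is what produces a Cohen real. Small sets are open in the compact topology of the first, which is what produces inner regularity. Infinite branching forces us to let the scales of a small set depend on the point, and we control this by a monotonicity requirement on the scales. We also let the standard of largeness grow with the level. This makes the averaging argument of \cite{T} unnecessary, and a finite recursion takes the place of the ultrafilter limit used there. The proof is self-contained.

\section{Preliminaries}

We begin by reducing the last assertions of Theorem \ref{main} to property (iv).

\begin{prop}\label{reduce}
Let $J$ be a $\sigma$-ideal of Borel subsets of $E$, and let $f\colon E\to 2^{\bbn}$ be a Borel function such that $f^{-1}(M)\in J$ for every meager Borel set $M$.
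\begin{enumerate}[\upshape(a)]
\item $J$ contains all singletons, and every Maharam submeasure on $E$ vanishes on the complement of some member of $J$.
\item If $J$ is inner regular, then there is no positive set on which $f$ is continuous.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The fibres of $f$ are in $J$, and hence so are the singletons. Given a Maharam submeasure $\nu$, put $\nu'(A)=\nu(f^{-1}(A))$. This is a Maharam submeasure on $2^{\bbn}$. By continuity it is countably subadditive, only countably many singletons have positive submeasure, and every null singleton has open neighbourhoods of arbitrarily small submeasure. So there is a countable dense set of null points, and it is contained in a $\gd$ set $A$ with $\nu'(A)=0$. The set $f^{-1}(2^{\bbn}\setminus A)$ is as required.

(b) Suppose that $f$ is continuous on a positive set $B$, and let $D\subseteq 2^{\bbn}$ be countable and dense. Then $B\setminus f^{-1}(D)$ has a compact positive subset $K$. The set $f(K)$ is compact and misses $D$, so it is nowhere dense. Hence $K\in J$, a contradiction.
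\end{proof}

We now describe the copy of the Cantor space in which we shall work. A \emph{path} is a finite or infinite sequence $u=(u(0),u(1),\ldots)$ of nonnegative integers such that $u(0)=0$ and $u(i+1)\leq u(i)+1$ throughout. The path $(u(0),\ldots,u(n))$ has \emph{length} $|u|=n$. We write $P$ for the set of finite paths, $o$ for the path $(0)$, and $t\sqsubseteq u$ when $t$ is an initial segment of $u$. From now on $E$ is the set of infinite paths. It is a closed subset of $\prod_i\{0,\ldots,i\}$ without isolated points, so it is homeomorphic to the Cantor space.

We say that $t\in P$ is a \emph{cut} of a path $u$, and write $t\preceq u$, if $t\sqsubseteq u$ and $u(i)\geq u(|t|)$ for all $i\geq |t|$ in the domain of $u$. The relation $\preceq$ is transitive, $o$ is a cut of every path, and every finite path is a cut of itself. Moreover,
\begin{equation}\label{between}
t\preceq u \text{ and } t\sqsubseteq v\sqsubseteq u \implies t\preceq v .
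\end{equation}
In particular the cuts of a path are linearly ordered by $\preceq$. Every $x\in E$ has infinitely many cuts, since for each $n$ the minimum of $x$ on $[n,\infty)$ is attained. For $t\in P$ and $n\geq |t|$ we put
\[P_n(t)=\{u\in P: t\preceq u,\ |u|=n\},\qquad [t]=\{x\in E: t\preceq x\}.\]
The set $P_n(t)$ is finite and nonempty. The set $[t]$ is compact and nonempty, but in general it is not open.

A set $W\subseteq P$ is \emph{upward closed} if $t\in W$ and $t\preceq u\in P$ imply $u\in W$, and \emph{downward closed} if its complement is upward closed. For upward closed $W$ we write $[W]=\bigcup_{t\in W}[t]$, and we call sets of this form \emph{cut-open}. Cut-open sets are $F_\sigma$, and unions of cut-open sets are cut-open. Every open subset of $E$ is cut-open, because every point has arbitrarily long cuts.

A \emph{deadline function} is a map $\delta\colon P\to\bbn\cup\{\infty\}$ such that $\delta(t)>|t|$ for all $t$, and $\delta(t)\leq\delta(u)$ whenever $t\preceq u$. For finite paths $t\preceq u$, a \emph{$\delta$-chain from $t$ to $u$} is a sequence $s_1,\ldots,s_r$ with
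\[t\preceq s_1\preceq\cdots\preceq s_r\preceq u \quad\text{and}\quad \delta(s_i)\leq|s_{i+1}| \text{ for } 1\leq i<r.\]
Let $\ell_\delta(t,u)$ be the largest number of terms in such a chain. The terms are distinct cuts of $u$, so $\ell_\delta(t,u)\leq|u|-|t|+1$. Splitting a chain at $v$ gives
\begin{equation}\label{subadd}
\ell_\delta(t,u)\leq\ell_\delta(t,v)+\ell_\delta(v,u)\qquad (t\preceq v\preceq u).
\end{equation}
If $x\in[t]$ and $\delta$ is finite at every cut of $x$, then $\ell_\delta(t,s)$ is unbounded as $s$ ranges over the cuts of $x$ with $t\preceq s$.

We fix integers by setting $b_0=4$ and, for $k\geq1$,
\begin{equation}\label{const}
c_k=6b_{k-1},\qquad b_k=(2^kc_k+1)c_k,\qquad L_k=2b_k .
\end{equation}
These sequences are increasing, $c_1=24$, and $L_k\geq kc_k$.

A \emph{pretrap} is a quadruple $(j,w,T,\delta)$, where $j\geq1$ is an integer (the \emph{level}), $w\geq2^{-j}$ is a real number (the \emph{weight}), $T\subseteq P$ is downward closed, and $\delta$ is a deadline function. It \emph{catches} a finite path $v$ \emph{from} $t$ if
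\[t\preceq v,\qquad v\in T,\qquad w\cdot\ell_\delta(t,v)>L_j .\]
One should think of $P_{\delta(s)}(s)\setminus T$ as a way out, offered at $s$ and expiring at time $\delta(s)$. A path is caught once it has passed up too many successive offers.

A \emph{family} $\F$ is a countable indexed collection of pretraps, and $w(\F)$ is the sum of their weights. For $p\geq1$, the family $p\F$ is obtained by multiplying every weight by $p$. A finite or infinite path $u\succeq t$ \emph{escapes $\F$ from $t$} if no member of $\F$ catches, from $t$, a finite initial segment of $u$. We stress that all initial segments count here, whether or not they are cuts of $u$. As a result, the set of $x\in[t]$ that escape $\F$ from $t$ is compact.

\begin{lemma}\label{concat}
Let $v_0\preceq v_1\preceq\cdots\preceq v_r$, where $1\leq r\leq p$ and $v_r$ may be infinite. If $v_{i+1}$ escapes $p\F$ from $v_i$ for each $i<r$, then $v_r$ escapes $\F$ from $v_0$.
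\end{lemma}

\begin{proof}
Let $(j,w,T,\delta)$ belong to $\F$, and let $v\in T$ satisfy $v_0\sqsubseteq v\sqsubseteq v_r$. Choose $i<r$ with $v_i\sqsubseteq v\sqsubseteq v_{i+1}$. By \eqref{between} we have $v_0\preceq\cdots\preceq v_i\preceq v$, so all these paths lie in $T$. By hypothesis, each of the numbers
\[\ell_\delta(v_0,v_1),\ \ldots,\ \ell_\delta(v_{i-1},v_i),\ \ell_\delta(v_i,v)\]
is at most $L_j/(pw)$. There are at most $p$ of them, so \eqref{subadd} gives $\ell_\delta(v_0,v)\leq L_j/w$.
\end{proof}

\begin{lemma}\label{settle}
Let $\F$ be a finite family, and suppose that $x\in[t]$ escapes $\F$ from $t$. Then $x$ has a cut $s\succeq t$ such that every path $u\succeq s$ escapes $\F$ from $t$.
\end{lemma}

\begin{proof}
If a cut of $x$ has this property then so does every longer cut. We may therefore assume that $\F$ consists of one pretrap $(j,w,T,\delta)$. It suffices to find a cut $s\succeq t$ of $x$ such that no finite $v\succeq s$ is caught from $t$. Indeed, an initial segment of a path $u\succeq s$ is either such a $v$ or an initial segment of $x$.

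If some cut $s\succeq t$ of $x$ is outside $T$, it will do. Otherwise $\ell_\delta(t,s)\leq L_j/w$ for all cuts $s\succeq t$ of $x$, and so $x$ has a cut $s'\succeq t$ with $\delta(s')=\infty$. Choose a cut $s\succeq s'$ of $x$ such that $|s|$ is at least every finite value taken by $\delta$ at a cut of $s'$. Let $v\succeq s$, and let $s_1,\ldots,s_r$ be a $\delta$-chain from $t$ to $v$. For $i<r$ we have $\delta(s_i)<\infty$, so $s_i$ is a cut of $s'$. Hence $s_1,\ldots,s_{r-1},s$ is a $\delta$-chain from $t$ to $s$. It follows that $\ell_\delta(t,v)\leq\ell_\delta(t,s)\leq L_j/w$.
\end{proof}

Finally, we single out the pretraps whose ways out are large. We want two notions related as follows, for $k\geq0$ and $n\geq|t|$.
\begin{enumerate}
\item[(T)] A pretrap $(j,w,T,\delta)$ is a \emph{trap} if $P_{\delta(s)}(s)\setminus T$ is $j$-large at $s$ whenever $\delta(s)<\infty$.
\item[(L)] A set $H\subseteq P_n(t)$ is \emph{$k$-large at $t$} if, for every family $\F$ of traps of levels greater than $k$ with $w(\F)\leq b_k$, some member of $H$ escapes $\F$ from $t$.
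\end{enumerate}
To remove the circularity, we take (L) as a definition with $\F$ restricted to traps that have level at most $n$ and whose deadline functions have no finite value greater than $n$. Deciding whether such a pretrap is a trap involves only $j$-largeness for sets of paths of length $n'$, where $k<j\leq n$ and $n'\leq n$. So this is a recursion on $\max(n-k,0)$. When $n\leq k$ only the empty family occurs, and $k$-large just means nonempty. Once largeness has been defined, we define traps by (T).

With these definitions (L) holds without the restriction. To see this, let $\F$ be as in (L). If a member of $\F$ has level $j>n$ and weight $w$, then $w\leq b_k\leq c_j$, so $w(n+1)\leq jc_j\leq L_j$. Such a trap catches no path of length at most $n$ and may be discarded. In the remaining traps, replace every value of $\delta$ greater than $n$ by $\infty$. The results are again traps, and they catch the same paths of length at most $n$ as before.

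From now on all families consist of traps. Note that if $\F$ is a family of traps then so is $p\F$, and that a subset of $P_n(t)$ containing a $k$-large set is $k$-large.

\section{Proving the theorem}

The proof has three stages. We first show that a family of small weight can always be escaped, and we use families to define an outer measure $\varphi$. Next we prove a density theorem for $\varphi$, from which the chain condition and inner regularity follow. Two further lemmas then give the definability of the ideal and the Cohen real.

\begin{prop}\label{escape}
Let $k\geq1$, let $\F$ be a family of traps of levels at least $k$ with $w(\F)\leq c_k$, and let $t\in P$. Then for every $n\geq|t|$ some member of $P_n(t)$ escapes $\F$ from $t$. Consequently some $x\in[t]$ escapes $\F$ from $t$.
\end{prop}

\begin{proof}
The last assertion follows from the first by the compactness of $[t]$. To prove the first, we fix $n$ and argue by downward induction on $k$, for all $\F$ and all $t$ with $|t|\leq n$. If $k>n$, a trap in $\F$ of level $j$ and weight $w$ has $w(n+1)\leq jc_j\leq L_j$, so it catches no path of length at most $n$.

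Assume the statement for $k+1$. Let $\F'$ consist of the traps in $\F$ of level $k$, and let $\F''$ consist of the others. Each member of $\F'$ has weight at least $2^{-k}$, so there are at most $2^kc_k$ of them. Put $p=2^kc_k+1$. Then
\[w(p\F'')\leq pc_k=b_k\leq c_{k+1}.\]

We construct paths $t=v_0\preceq v_1\preceq\cdots$ of length at most $n$. Given $v_i$, call a trap $(k,w,T,\delta)$ in $\F'$ \emph{live} if $v_i\in T$. Let $m$ be the least value of $\delta(v_i)$ among the live traps, with $m=\infty$ if there are none.
\begin{itemize}
\item If $m\leq n$, take a live trap $(k,w,T,\delta)$ with $\delta(v_i)=m$. The set $P_m(v_i)\setminus T$ is $k$-large at $v_i$, so it has a member $v_{i+1}$ that escapes $p\F''$ from $v_i$. This trap is not live at any later step.
\item If $m>n$, use the induction hypothesis to choose $v_{i+1}\in P_n(v_i)$ that escapes $p\F''$ from $v_i$, and stop.
\end{itemize}
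The first alternative occurs at most $2^kc_k$ times. So the construction stops at some $v_r\in P_n(t)$ with $r\leq p$.

We check that each $v_{i+1}$ also escapes $p\F'$ from $v_i$. A trap that is not live at $v_i$ catches nothing from $v_i$. Let $(k,w,T,\delta)$ be live, and let $v_i\sqsubseteq v\sqsubseteq v_{i+1}$. For every $s\succeq v_i$ we have $\delta(s)\geq\delta(v_i)\geq|v_{i+1}|$. Thus the second term of a $\delta$-chain from $v_i$ to $v$ has length at least $|v|$, and there can be no third term. It follows that
\[pw\cdot\ell_\delta(v_i,v)\leq2pc_k=L_k,\]
as required. By Lemma \ref{concat}, $v_r$ escapes $\F$ from $t$.
\end{proof}

Let us say that $\F$ \emph{covers} a set $B\subseteq E$ \emph{from} $t$ if no point of $B\cap[t]$ escapes $\F$ from $t$. We define
\[\varphi_t(B)=\inf\{w(\F):\F\text{ is a family of traps that covers }B\text{ from }t\},\]
and we write $\varphi=\varphi_o$. Each $\varphi_t$ is monotone and countably subadditive, and vanishes at $\emptyset$. The ideal of Theorem \ref{main} is
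\[J=\{B\subseteq E: B\text{ is Borel and }\varphi(B)=0\}.\]

\begin{lemma}\label{basic}
Let $t\in P$ and $B\subseteq E$.
\begin{enumerate}[\upshape(a)]
\item $\varphi_t(E)\geq24$. In particular $E\notin J$.
\item $\varphi(B\cap[t])\leq\varphi_t(B)$.
\item If $\F$ covers $B$ from $o$, and $t$ escapes $2\F$ from $o$, then $\varphi_t(B)\leq2w(\F)$.
\item If $\varphi(B)<1/(|t|+1)$, then $\varphi_t(B)\leq2\varphi(B)$. In particular a Borel set $B$ with $\varphi_t(B)>0$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Proposition \ref{escape} for $k=1$. Part (b) holds because a path that is caught from $t$ is also caught from $o$. In (c), Lemma \ref{concat} shows that $2\F$ covers $B$ from $t$. For (d), note that if $w(\F)<1/(|t|+1)$ then $2w(\F)(|t|+1)<2\leq L_1$. So $t$ escapes $2\F$ from $o$, and (c) applies.
\end{proof}

The next two lemmas show how largeness, and the lack of it, give rise to covers.

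\begin{lemma}\label{dense}
Let $k\geq1$ and let $W\subseteq P$ be upward closed. Suppose that for every $t\in P$ there are infinitely many $n$ such that $W\cap P_n(t)$ is $k$-large at $t$. Then $\varphi(E\setminus[W])\leq2^{-k}$.
\end{lemma}

\begin{proof}
By recursion on $|t|$, choose an integer $\delta(t)>|t|$ that is at least as large as the values of $\delta$ at the shorter cuts of $t$, and such that $W\cap P_{\delta(t)}(t)$ is $k$-large at $t$. Then $(k,2^{-k},P\setminus W,\delta)$ is a trap. If $x\notin[W]$, then every cut $s$ of $x$ lies in $P\setminus W$, and the numbers $\ell_\delta(o,s)$ are unbounded. So the trap catches some cut of $x$ from $o$.
\end{proof}

\begin{lemma}\label{limit}
Let $k\geq0$, let $t\in P$, and let $W\subseteq P$ be upward closed. Suppose that there are infinitely many $n$ such that $W\cap P_n(t)$ is not $k$-large at $t$. Then $[W]$ is covered from $t$ by a family $\G$ of traps of levels greater than $k$ with $w(\G)\leq3b_k$.
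\end{lemma}

\begin{proof}
For each such $n$, fix a family $\F_n$ of traps of levels greater than $k$, with $w(\F_n)\leq b_k$, that no member of $W\cap P_n(t)$ escapes from $t$. For each $j>k$, the family $\F_n$ has at most $2^jb_k$ traps of level $j$. We place these in distinct \emph{slots} $(j,i)$, where $i<2^jb_k$.

By a diagonal argument we may pass to an infinite set of $n$ along which each slot behaves in one of two ways. Either it is eventually empty, or it eventually holds a trap $(j,w_n,T_n,\delta_n)$ such that
\begin{itemize}
\item $w_n$ converges to some $w\in[2^{-j},b_k]$,
\item the characteristic function of $T_n$ converges pointwise to that of some set $T$, and
\item $\delta_n$ converges pointwise in $\bbn\cup\{\infty\}$ to some function $\delta$.
\end{itemize}
In the second case $(j,w,T,\delta)$ is a pretrap. It is in fact a trap: if $\delta(s)<\infty$, then $P_{\delta(s)}(s)\setminus T=P_{\delta_n(s)}(s)\setminus T_n$ for all large $n$. Let $\F$ be the family of these limits. Then $w(\F)\leq b_k$ by Fatou's lemma. We put $\G=3\F$.

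Suppose, for a contradiction, that some $x\in[W]\cap[t]$ escapes $\G$ from $t$. As $W$ is upward closed, $x$ has a cut $s\in W$ with $t\preceq s$.

We claim that $s$ escapes $2\F_n$ from $t$ for all large $n$. A trap in $2\F_n$ whose level $j$ satisfies $L_j\geq2b_k(|s|+1)$ catches no initial segment of $s$. This leaves finitely many slots to consider. For large $n$, each of them either is empty or holds a trap for which $2w_n\leq3w$ and, at every initial segment $v$ of $s$,
\[v\in T_n\iff v\in T,\qquad \min(\delta_n(v),|s|+1)=\min(\delta(v),|s|+1).\]
An initial segment of $s$ caught from $t$ by $(j,2w_n,T_n,\delta_n)$ would then be caught from $t$ by $(j,3w,T,\delta)$. This is impossible since $s\sqsubseteq x$, and the claim follows.

Fix such an $n$ with $n\geq|s|$. Since $w(2\F_n)\leq c_{k+1}$, Proposition \ref{escape} gives a path $u\in P_n(s)$ that escapes $2\F_n$ from $s$. By Lemma \ref{concat}, $u$ escapes $\F_n$ from $t$. But $u\in W\cap P_n(t)$, contrary to the choice of $\F_n$.
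\end{proof}

We come to the second stage.

\begin{prop}\label{approx}
For every Borel set $B\subseteq E$ and every $\eps>0$ there is a cut-open set $U$ with $\varphi(B\triangle U)<\eps$.
\end{prop}

\begin{proof}
The main step is to approximate the complement of a cut-open set.

\textbf{Claim:} For every cut-open set $U$ and every $\eps>0$ there is a cut-open set $V$ such that $\varphi(U\cap V)\leq\eps$ and $\varphi(E\setminus(U\cup V))\leq\eps$.

Write $U=[W]$ with $W$ upward closed. Fix $k\geq1$ with $2^{-k}\leq\eps$, and positive numbers $\eps_t$, $t\in P$, whose sum is at most $\eps$. Call $t\in P$ \emph{bad} if $W\cap P_n(t)$ is $k$-large at $t$ for only finitely many $n$.

Let $t$ be bad. By Lemma \ref{limit}, $U$ is covered from $t$ by a family of traps of levels greater than $k$ with total weight at most $3b_k$. Split this family into a finite part $\G_t$ and a remainder of weight at most $\eps_t$. Let $W_t$ be the set of all finite $s\succeq t$ such that every path $u\succeq s$ escapes $\G_t$ from $t$. This set is upward closed, and $[W_t]\subseteq[t]$. Every point of $[W_t]$ escapes $\G_t$ from $t$, so the remainder covers $U\cap[W_t]$ from $t$. Thus Lemma \ref{basic}(b) gives
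\begin{equation}\label{error}
\varphi(U\cap[W_t])\leq\eps_t .
\end{equation}

Further, $W_t\cap P_n(t)$ is $k$-large at $t$ for all but finitely many $n$. If not, Lemma \ref{limit} gives a family $\G$ of levels greater than $k$, with $w(\G)\leq3b_k$, that covers $[W_t]$ from $t$. The families $\G$ and $\G_t$ together have weight at most $6b_k=c_{k+1}$. By Proposition \ref{escape}, some $x\in[t]$ escapes both of them from $t$. Since $x$ escapes $\G_t$, Lemma \ref{settle} shows that $x\in[W_t]$. This contradicts the choice of $\G$.

Let $V$ be the union of the sets $[W_t]$ over all bad $t$. Then $\varphi(U\cap V)\leq\eps$ by \eqref{error}. The union of $W$ and all the sets $W_t$ is upward closed, and we have just seen that it satisfies the hypothesis of Lemma \ref{dense}. Hence $\varphi(E\setminus(U\cup V))\leq2^{-k}\leq\eps$, and the Claim is proved.

Now consider the class of sets $B$ that satisfy the conclusion of the proposition for every $\eps$. It contains the open sets, since they are cut-open. It is closed under countable unions, since $\varphi$ is countably subadditive. By the Claim and the inclusion
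\[(E\setminus B)\triangle V\subseteq(B\triangle U)\cup(U\cap V)\cup\big(E\setminus(U\cup V)\big),\]
it is closed under complements. So it contains every Borel set.
\end{proof}

\begin{prop}\label{density}
For every positive set $B$ and every $\eps>0$ there is $t\in P$ such that $\varphi_t(E\setminus B)<\eps$.
\end{prop}

\begin{proof}
Choose $\eta>0$ with $2\eta<\eps$ and $3\eta<\varphi(B)$. By Proposition \ref{approx} there are a cut-open set $U$ and a family $\F$, with $w(\F)<\eta$, that covers $B\triangle U$ from $o$. If $2\F$ covered $U$ from $o$, we would have $\varphi(B)\leq\varphi(U)+\eta\leq3\eta$. So some $x\in U$ escapes $2\F$ from $o$. Take a cut $t$ of $x$ with $[t]\subseteq U$. Then $t$ escapes $2\F$ from $o$, and $[t]\setminus B\subseteq B\triangle U$. By Lemma \ref{basic}(c),
\[\varphi_t(E\setminus B)\leq\varphi_t(B\triangle U)\leq2\eta<\eps. \qedhere\]
\end{proof}

The following weak form of continuity from below will yield the definability of $J$.

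\begin{lemma}\label{union}
Let $t\in P$, and let $B_0\subseteq B_1\subseteq\cdots$ be Borel sets with $\varphi_t(B_i)<1$ for every $i$. Then $E\setminus\bigcup_iB_i$ is positive.
\end{lemma}

\begin{proof}
By Proposition \ref{approx} and Lemma \ref{basic}(d), there are upward closed sets $W_i\subseteq P$ with $\varphi_t(B_i\triangle[W_i])\leq2^{-i-1}$. Put $W'_i=W_0\cup\cdots\cup W_i$ and $W=\bigcup_iW_i$. Since the sets $B_i$ increase, $\varphi_t([W'_i])<2$ for every $i$.

Let $n\geq|t|$. The finite set $W\cap P_n(t)$ is contained in some $W'_i$. Take a family $\F$, with $w(\F)\leq2$, that covers $[W'_i]$ from $t$. Suppose that some $u\in W\cap P_n(t)$ escapes $2\F$ from $t$. By Proposition \ref{escape} there is $x\in[u]$ that escapes $2\F$ from $u$, and by Lemma \ref{concat} this $x$ escapes $\F$ from $t$. That is impossible, because $x\in[W'_i]\cap[t]$. As $w(2\F)\leq4=b_0$, we conclude that $W\cap P_n(t)$ is not $0$-large at $t$.

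Lemma \ref{limit}, with $k=0$, now gives $\varphi_t([W])\leq12$. Hence $\varphi_t(\bigcup_iB_i)\leq13$. By Lemma \ref{basic}(a) we have $\varphi_t(E\setminus\bigcup_iB_i)>0$, and Lemma \ref{basic}(d) finishes the proof.
\end{proof}

Our last lemma is where the particular shape of the order $\preceq$ matters. It provides, above any path, infinitely many large sets such that no point of $E$ has cuts in two of them. For $n\geq|t|+2$, let $X_n(t)$ be the set of paths in $P_n(t)$ that have no cut of length strictly between $|t|$ and $n$.

\begin{lemma}\label{excursion}
For all $t\in P$, $n\geq|t|+2$ and $k\geq0$, the set $X_n(t)$ is $k$-large at $t$.
\end{lemma}

\begin{proof}
Let $\F$ be a family of traps of levels greater than $k$ with $w(\F)\leq b_k$. Note that $4b_k\leq c_{k+1}\leq L_j$ for every $j>k$. Let $a$ be the last entry of $t$, and let $t'=t\cat(a+1)$. A chain from $t$ to $t'$ has at most two terms, so $t'$ escapes $2\F$ from $t$. By Proposition \ref{escape} there is $v\in P_{n-1}(t')$ that escapes $2\F$ from $t'$. By Lemma \ref{concat}, $v$ escapes $\F$ from $t$.

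Now let $u=v\cat a$. This is a path in $P_n(t)$. Its last entry is $a$, while its entries at places strictly between $|t|$ and $n$ are at least $a+1$. So $u\in X_n(t)$. In particular a chain from $t$ to $u$ has at most two terms, and no member of $\F$ catches $u$ from $t$. The proper initial segments of $u$ are initial segments of $v$. Hence $u$ escapes $\F$ from $t$.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main}]
We know that $J$ is a $\sigma$-ideal of Borel sets with $E\notin J$. By Proposition \ref{reduce}(a), it remains to verify (i)--(iv).

(i) Fix $n\geq1$. For $t\in P$, consider the class of Borel sets $B$ with $\varphi_t(E\setminus B)<1/n$. By Proposition \ref{density}, these countably many classes cover the positive sets. If $B$ is the intersection of $n$ sets from the class of $t$, then $\varphi_t(E\setminus B)<1$. So $B$ is positive by Lemma \ref{basic}(a) and (d). The case $n=2$ shows that $J$ is ccc.

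(ii) Let $B$ be positive. By Proposition \ref{density} there are $t\in P$ and a family $\F$, with $w(\F)<1$, that covers $E\setminus B$ from $t$. Let $K$ be the set of $x\in[t]$ that escape $\F$ from $t$. Then $K$ is a compact subset of $B$, and $\varphi_t(E\setminus K)<1$. As in (i), $K$ is positive.

(iii) Write the complement of $G$ as the union of an increasing sequence of closed sets $F_i\subseteq Y\times E$. For every $y\in Y$,
\begin{equation}\label{borel}
G_y\in J\iff\forall t\in P\ \exists i\in\bbn\ \ \varphi_t\big((F_i)_y\big)\geq1 .
\end{equation}
Indeed, if $G_y$ is positive, then Proposition \ref{density} gives $t$ with $\varphi_t(E\setminus G_y)<1$, and the right side fails. If the right side fails, then $G_y$ is positive by Lemma \ref{union}.

For fixed $t$ and $i$, the set of $y$ with $\varphi_t((F_i)_y)<1$ is open. To see this, let $\F$ cover $(F_i)_y$ from $t$, with $w(\F)<1$, and let $K$ be the compact set of $x\in[t]$ that escape $\F$ from $t$. Then $\{y\}\times K$ misses the closed set $F_i$. So $\{y'\}\times K$ misses $F_i$ for all $y'$ near $y$, and for these $y'$ the family $\F$ covers $(F_i)_{y'}$ from $t$. Thus \eqref{borel} defines an $F_{\sigma\delta}$ set.

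(iv) Let $\sigma$ map the positive integers onto the nonempty finite binary strings, taking each value infinitely often. If the cuts of a finite or infinite path $u$ have lengths $0=m_0<m_1<\cdots$, put
\[f(u)=\sigma(m_1-m_0)\cat\sigma(m_2-m_1)\cat\cdots .\]
When $t\preceq u$, the cuts of $t$ are exactly the cuts of $u$ of length at most $|t|$, so $f(t)$ is an initial segment of $f(u)$. On $E$ the function $f$ takes values in $2^{\bbn}$. It is Borel, because preimages of basic open sets are cut-open.

It is enough to show that $f^{-1}(M)\in J$ when $M$ is closed and nowhere dense. Let $W$ be the set of $u\in P$ such that no member of $M$ extends $f(u)$. Then $W$ is upward closed, and $[W]$ is disjoint from $f^{-1}(M)$. Given $t\in P$, choose a nonempty string $e$ such that no member of $M$ extends $f(t)\cat e$. There are infinitely many $n\geq|t|+2$ with $\sigma(n-|t|)=e$. For such $n$, every $u\in X_n(t)$ has $f(u)=f(t)\cat e$, so $X_n(t)\subseteq W$. By Lemma \ref{excursion}, $W$ satisfies the hypothesis of Lemma \ref{dense} for every $k\geq1$. Therefore $\varphi(f^{-1}(M))\leq2^{-k}$ for every $k$, and $f^{-1}(M)\in J$.
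\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $I=J\cap\K(E)$. This is a $\sigma$-ideal of compact sets containing all singletons. It is thin because $J$ is ccc, and calibrated because $J$ is inner regular. The points that fail to escape a given family from $o$ form an open subset of $E$. So $\{K\in\K(E):\varphi(K)<\eps\}$ is open for every $\eps>0$, and $I$ is $\gd$. A Maharam submeasure vanishes on the complement of some member of $J$. That complement is positive, and so it contains a compact set outside $I$.

To see that $I$ is not strongly calibrated, let $z(x)\in2^{\bbn}$ be the characteristic function of the set of lengths of the cuts of $x\in E$. For each $n$ the set $\{x:z(x)(n)=1\}$ is closed, so the graph of $z$ is a $\gd$ subset of $E\times2^{\bbn}$. It projects onto $E$, which is not in $I$. If $K$ is the projection of a compact subset of this graph, then $z$ is continuous on $K$. Since $f(x)$ depends continuously on $z(x)$, the function $f$ is continuous on $K$ as well. By Proposition \ref{reduce}(b), $K\in I$.
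\end{proof}

\begin{thebibliography}{99}

\bibitem{BJP} B. Balcar, T. Jech and T. Paz\'ak, \emph{Complete ccc Boolean algebras, the order sequential topology, and a problem of von Neumann}, Bull. London Math. Soc. \textbf{37} (2005), 885--898.

\bibitem{F} I. Farah, \emph{Examples of $\varepsilon$-exhaustive pathological submeasures}, Fund. Math. \textbf{181} (2004), 257--272.

\bibitem{FZ} I. Farah and J. Zapletal, \emph{Between Maharam's and von Neumann's problems}, Math. Res. Lett. \textbf{11} (2004), 673--684; arXiv:math/0401134.

\bibitem{HZ} M. Hru\v{s}\'ak and J. Zapletal, \emph{Forcing with quotients}, Arch. Math. Logic \textbf{47} (2008), 719--739; arXiv:math/0407182.

\bibitem{KLW} A. S. Kechris, A. Louveau and W. H. Woodin, \emph{The structure of $\sigma$-ideals of compact sets}, Trans. Amer. Math. Soc. \textbf{301} (1987), 263--288.

\bibitem{KS} A. S. Kechris and S. Solecki, \emph{Approximation of analytic by Borel sets and definable countable chain conditions}, Israel J. Math. \textbf{89} (1995), 343--356.

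\bibitem{PV} \v{Z}. Perovi\'c and B. Veli\v{c}kovi\'c, \emph{Ranks of Maharam algebras}, Adv. Math. \textbf{330} (2018), 253--279.

\bibitem{R} J. W. Roberts, \emph{Maharam's problem}, in: Proceedings of the Orlicz Memorial Conference (P. Kranz and I. Labuda, eds.), University of Mississippi, 1991.

\bibitem{T} M. Talagrand, \emph{Maharam's problem}, Ann. of Math. (2) \textbf{168} (2008), 981--1009; arXiv:math/0601689.

\bibitem{V} B. Veli\v{c}kovi\'c, \emph{ccc forcing and splitting reals}, Israel J. Math. \textbf{147} (2005), 209--220.

\bibitem{Z} J. Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics \textbf{174}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
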